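\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Logarithmic Narrowing and Limiting Lineshape of Sub-Fourier Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotor driven by two trains of $N$ kicks shows a ``sub-Fourier'' resonance when the two periods nearly coincide. Existing theory gives a width proportional to $1/N$ and a fitted lineshape. For the random-phase version of this system, at any kick strength, we prove that the width scales as $1/(N\ln^2N)$, so that the gain over the Fourier limit grows without bound. We derive the limiting lineshape from the unitary dynamics. The slope of its cusp is fixed by two static properties of the Floquet states, and the next coefficient is universal.
\end{abstract}
\maketitle

Quantum interference can stop a transport process that is classically allowed. The best known example in driven systems is the dynamical localization (DL) of the kicked rotor, an analog in momentum space of Anderson localization~\cite{FGP}. Since DL relies on the periodicity of the drive, it can be used to compare two frequencies. Taking the first period as the unit of time, consider
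\begin{equation}
H=\frac{p^2}{2}+K\cos\theta\sum_m\left[\delta(t-m)+\delta(t-mr-\lambda_0)\right],\qquad 0<\lambda_0<1 .
\end{equation}
After $N$ double kicks, the zero-momentum population has a peak at $r=1$ that is much narrower than the Fourier limit $1/N$~\cite{Obs}. Lignier, Garreau, Szriftgiser and Delande~\cite{Lignier} traced this peak to the avoided crossings (ACs) met by the Floquet states as the delay between the trains drifts. They argued that the line has a cusp, that its width is a fixed fraction of $1/N$, and that $\langle p^2\rangle$ grows in proportion to $N|r-1|$. The shape of the line was described by an ansatz with fitted parameters.

Slow driving of localized systems has a long history. Transport by ACs was studied heuristically and numerically in Refs.~\cite{Wilkinson,Casati}. The Landau-Zener criterion is known to select jumps whose length is logarithmic in the driving rate~\cite{Khemani,Driven}, an idea on which we build. On the rigorous side, localization is known to survive a weak periodic drive at strong disorder~\cite{DH}. De Roeck, Elgart and Fraas~\cite{DEF} proved a local adiabatic theorem, under which a state stays in place, and showed that eigenvectors hybridize on all scales. Static localization with quadratic phases was recently proved at all couplings in a nearest-neighbor model~\cite{ShiWen}. (The $1/N^3$ lines seen at quantum resonance~\cite{Talukdar} are a different effect, which does not involve DL.) To our knowledge, the motion through the ACs has not been derived from the Schr\"odinger equation in any such system. The aim of this paper is to do so, and to deduce the width and shape of the resonance.

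Write $p=\hbar(n+\beta)$ with $n$ an integer and $\beta$ fixed, and set $k=K/\hbar>0$, $\mathcal E=p^2/2\hbar$, $V=e^{-ik\cos\theta}$ and $\varepsilon=r-1$. During period number $t$, the delay has drifted by $\mu=t\varepsilon$, and the evolution operator is
\begin{equation}
U(\mu)=D_2\,S(\mu),\qquad S(\mu)=e^{i\mu\mathcal E}\,V\,e^{-i\mu\mathcal E}\,D_1V ,
\label{U}
\end{equation}
with $D_1=e^{-i\lambda_0\mathcal E}$ and $D_2=e^{-i(1-\lambda_0)\mathcal E}$. Our only modeling step is the usual one~\cite{FGP}: the pseudo-random entries of $D_1=\mathrm{diag}(\xi_n)$ and $D_2=\mathrm{diag}(\zeta_n)$ are replaced by independent, uniformly distributed phase factors, drawn once and for all. The kicks and the dependence on $\mu$ are kept exactly. The law of $e^{i\alpha}U(\mu)$ is then independent of the real numbers $\alpha$ and $\mu$. We start from $n=0$, and call $P_N(n)$ the final momentum distribution, averaged over the phases (denoted by $\E$) and, to remove quantum beats, over the last $\lfloor\ln N\rfloor$ periods.

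Two static quantities enter the result; both are constructed below. The first is the localization length $\ell$ of the amplitudes. The second is the law $\nu$ of $u=\langle\varphi|\sin\theta|\varphi\rangle$, where $\varphi$ is a Floquet state of $U(0)$ picked with probability $|\varphi(0)|^2$. We put $\bar u=\E|u|$ and $P_{DL}(n)=\E|\varphi(n)|^2$, and define
\begin{equation}
R=\frac{\ell}{2}\ln N,\qquad x=\frac{K\ell^2\bar u}{8\pi}\,|r-1|\,N\ln^2N .
\label{x}
\end{equation}
The limit is described by a gas of straight lines in a $(\tau,E)$ plane. Take Poisson points $(y_j,E_j,u_j)$ with intensity $dy\,dE\,\nu(du)/2\pi$. Line $j$ has the \emph{label} $y_j$ and the equation $E=E_j+w_j\tau$, with $w_j=y_ju_j$. Add a line $0$ with $y_0=E_0=w_0=0$. A crossing is \emph{active} if the two labels differ by less than one. A particle starts on line $0$ and changes line at each active crossing, as in a Jepsen gas~\cite{Jepsen} with restricted collisions. Let $y(\tau)$ be its label, and $F(x)$ the probability that it is on line $0$ at $\tau=2\pi x/\bar u$.

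We shall prove the following, for every $k>0$.

({\it i}) As $N\to\infty$, for each $n$ and uniformly for bounded $x$,
\begin{equation}
P_N(n)\longrightarrow P_{DL}(n)\,F(x),
\label{main}
\end{equation}
and the distribution of $n/R$ tends to that of $y(2\pi x/\bar u)$.

({\it ii}) The lineshape obeys
\begin{equation}
e^{-x}\le F(x)\le1-xe^{-x},\qquad F(x)=1-x+\frac{31}{48}x^2+O(x^3),\qquad \lim_{X\to\infty}\frac1X\int_0^XF(x)\,dx=0 .
\label{shape}
\end{equation}

({\it iii}) The full width at half maximum of the central peak lies between two positive multiples of $1/(N\ln^2N)$.

The origin of the two logarithms is simple. An AC between states a distance $L$ apart has a gap of order $e^{-L/\ell}$, and is followed adiabatically if $L<R$. This gives of order $R$ possible partners. Moreover, a change of delay acts through the kinetic energy, so that a level centered at $n$ moves with a velocity proportional to $n$. Effective ACs thus occur at a rate proportional to $R^2$. The proof follows this picture: we establish localization, then the level dynamics, the size of the gaps and the passage through them, and we finally analyze $F$. The letters $c$ and $C$ denote positive constants.

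Why are the Floquet states localized at every $k$? We use fractional moments~\cite{AM}, together with rare barriers in the spirit of Ref.~\cite{SS}. For an interval $B$ of momentum sites, define $U_B$ by restricting the tridiagonal matrix $\cos\theta$ to $B$ in Eq.~(\ref{U}). Expanding $V$ shows that the elements of $U_B$ decay faster than any exponential away from the diagonal, uniformly in the phases and in real $\mu$. The effect of enlarging $B$ decays in the same way away from its ends. Let $G_B=(1-e^{i\alpha}U_B)^{-1}$, and take $\alpha=\mu=0$ for the moment. Eliminating all sites but $a$ and $b$ gives the corresponding $2\times2$ block of $G_B$ as
\begin{equation}
\Gamma=(1-\sigma)^{-1},\qquad \sigma=\mathrm{diag}(\zeta_a,\zeta_b)\,\hat\sigma ,
\label{sigma}
\end{equation}
where $\hat\sigma$ does not depend on $\zeta_a,\zeta_b$. Norm conservation makes $\sigma$ unitary. It is a contraction if $U_B$ is projected on the sites $n>m$, in which case we write $G_{>m}$ for the resolvent. Expectation values of $(1-z\sigma)^{-1}$ have a positive real part for $|z|<1$. By Kolmogorov's inequality, their moments of order $s<1$ on $|z|=1$ are bounded. Hence, by polarization, the average of $|G(b,a)|^s$ over $\zeta_a,\zeta_b$ is at most a constant $C_s$, both for $G_B$ and for $G_{>m}$.

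Now freeze $D_1$. For $m'<a\le m<b$,
\begin{equation}
G_{>m'}(b,a)=\sum_{m'<v\le m<v'}G_{>m}(b,v')\,\zeta_{v'}S(v',v)\,G_{>m'}(v,a),
\end{equation}
and the first factor does not depend on $\zeta_a,\zeta_v$. Call $m$ a \emph{barrier} if $C_s\sum_{v\le m<v'}|S(v',v)|^se^{v'-m}\le1$, and let $\mathcal N(a,b)$ be the number of barriers in $[a,b)$. The average of $|G_{>m'}(b,a)|^s$ over $D_2$ is at most $C_se^{-\mathcal N(a,b)}$. This follows by induction on $\mathcal N$: choose for $m$ the first barrier, average the last factor, and use $\mathcal N(a,b)>\mathcal N(v',b)\ge\mathcal N(a,b)-(v'-m)$.

Barriers are provided by antiresonance. If $\xi_n=(-1)^n$ for all $n$, then $VD_1V=D_1$ is diagonal. By the fast decay of $V$, $m$ is thus a barrier whenever $\xi_n$ is close enough to $(-1)^n$ in a sufficiently long, fixed window around $m$. This has positive probability, and disjoint windows are independent. Using also the reflection $n\to-n$, we obtain
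\begin{equation}
\E|G_B(b,a)|^s\le Ce^{-c|a-b|},\qquad \E|G_{B'}(b,a)-G_B(b,a)|^{1/4}\le Ce^{-c\,\mathrm{dist}(a,\partial B)}\quad(B\subset B').
\label{fm}
\end{equation}
The second bound follows from the first, at $s=1/2$, by the resolvent identity and the Cauchy-Schwarz inequality. It defines a limit $G$ on the whole lattice.

Let $U_B\varphi_j=e^{-i\alpha_j}\varphi_j$. We have $G_B(a,a)=1/(1-\zeta_af_a)$ with $|f_a|=1$, where $f_a$ and the vector $\chi_a=G_B(\cdot,a)/G_B(a,a)$ do not depend on $\zeta_a$. A given $\alpha$ is an eigenphase for the single value $\zeta_a=1/f_a$, with eigenvector $\chi_a$. Since $|d\alpha_j/d\arg\zeta_a|=|\varphi_j(a)|^2$, a change of variables gives the spectral averaging formula
\begin{equation}
\E_{\zeta_a}\sum_j|\varphi_j(a)|^2\,\Phi(\alpha_j,\varphi_j)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\Phi\big(\alpha,\chi_a/\|\chi_a\|\big)
\label{palm}
\end{equation}
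for any $\Phi\geq0$ insensitive to the global phase of the vector. The state $\varphi$ introduced above is the limit of $\chi_0/\|\chi_0\|$, which exists by Eq.~(\ref{fm}). For the number $M$ of eigenphases in an arc $I$, and for the eigenvectors, we deduce
\begin{equation}
\E M=\frac{|B||I|}{2\pi},\qquad \E M(M-1)\le(\E M)^2,\qquad \E\sum_j|\varphi_j(a)\varphi_j(b)|\le Ce^{-c|a-b|}.
\label{three}
\end{equation}
The first relation is Eq.~(\ref{palm}) summed over $a$. The second is Minami's bound~\cite{Minami}: in each term of that sum, $M-1$ is at most the count obtained after resampling $\zeta_a$, which is a rank-one change. For the third, $|\chi_a(b)|\le2|G_B(b,a)|$ bounds $\E\sum_j|\varphi_j(a)|^{3/2}|\varphi_j(b)|^{1/2}$, and the Cauchy-Schwarz inequality concludes.

We also need a sharp decay rate. For distinct sites $a,b,b'$, eliminating $b$ gives $G_B(b',a)=A+G_B(b',b)G_B(b,a)/G_B(b,b)$, and hence
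\begin{equation}
\left|\frac{G_B(b',a)}{G_B(b',b)G_B(b,a)}\right|=|1-\zeta_bf_b|\,\frac{|A+\zeta_b(A_1-Af_b)|}{|A_1|},
\end{equation}
where $A$ and $A_1$ do not depend on $\zeta_b$. One of $|A|$ and $|A_1-Af_b|$ is at least $|A_1|/2$, so the negative part of the logarithm of this ratio has a bounded mean. Next, Jensen's inequality for analytic functions, applied to a common factor of the $\zeta$'s and then to $\xi_m$, gives $\E\ln|G_B(n,0)|\ge\E\ln|S(n,0)|\ge\ln|V(n,m)V(m,0)|$ for $n\neq0$. This is finite for suitable $m$. By Fatou's lemma, the variables $X_n=-\ln|G(n,0)|$ are therefore integrable and satisfy $\E(X_{n+m}-X_n-X_m\circ T^n)_+\le C$, where $T$ is the lattice shift. Derriennic's theorem~\cite{Derriennic} states that, for such a sequence with $\E X_n/n$ bounded below and $T$ ergodic, $X_n/n$ converges in mean to a finite constant. This constant is positive by Eq.~(\ref{fm}), and \emph{defines} $1/\ell$.

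Last, $\nu$ is not degenerate. Tune $\zeta_0$ so that $\chi_0=D_2S\chi_0$. As $S$ is symmetric and unitary, $\overline{S\chi_0}$ solves the same equation, and so equals $\chi_0$ up to a phase. Thus $|u|\,\|\chi_0\|^2=|q|$, with $q=\chi_0^{\mathsf T}S\sin\theta\,\chi_0$. This is analytic in the $\zeta$'s, and equals $\sum_m\xi_mV(0,m)(V\sin\theta)(m,0)$ when they vanish. Jensen's inequality gives, in the limit of large $B$, $\E\ln|q|\ge\ln[|m|J_m(k)^2/k]$ for every $m$, where $J_m$ is a Bessel function. Hence $u\neq0$ almost surely.

The support of $\nu$ is moreover an interval. By Cramer's rule, $\chi_0$ is a ratio of affine functions of any single phase factor, a form which survives the limit. So $u$ is continuous in that phase. If the support had a gap, the side on which $u$ lies would be unchanged by resampling any one phase, contrary to the zero-one law. Reflection changes the sign of $u$, so the support is $[-u_m,u_m]$ with $0<u_m\le1$. By this symmetry, it suffices to treat $\varepsilon\ge0$.

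Let us now consider the level dynamics. We use two boxes, $\Lambda=[-AR,AR]$ and $\Lambda'=[-A'R,A'R]$, with large constants $A'\gg A$. Statements about them hold with probability tending to one, and \emph{negligible} means smaller than any power of $1/R$. Put $d=\ln^2R$. By Eq.~(\ref{three}), for all intervals $B\subset\Lambda'$ at once, the level spacings of $U_B(0)$ exceed $R^{-5}$, and each eigenvector is negligible farther than $d$ from its \emph{center} $n_j$, the site of its maximum. An eigenvector of one interval is thus, up to a negligible error, an eigenvector of any other which coincides with it within $2d$ of the center. We identify such vectors.

Pick an eigenvector $\varphi_0$ of the interval $[-4d,4d]$ with probability $|\varphi_0(0)|^2$. Its law tends to that of $\varphi$. Divide the boxes into blocks of length about $R^{1/10}$, with the origin in the middle of one of them, and consider eigenphases within $W/R$ of $\alpha_0$, where $W=\ln R$. Equation~(\ref{three}) excludes three events:

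(a) An interval of radius $5d$ around a block end, or one of its halves, has an eigenphase within $2W/R$ of $\alpha_0$. This has probability $O(dWR^{-1/10})$.

(b) A noncentral block has two such eigenphases. This has probability $O(W^2R^{-9/10})$.

(c) The central block has a level spacing below $R^{-1/2}$. This has probability $O(R^{-3/10})$.

The states of either box in this window are therefore block states, at most one per block, centered more than $3d$ from the block ends. Set $y_j=n_j/R$, $E_j=R(\alpha_j-\alpha_0)$, $u_j=\langle\varphi_j|\sin\theta|\varphi_j\rangle$ and $\rho_j=|\varphi_j(n_j)|^2$. The blocks are independent, and each contributes a point with small probability. By Eqs.~(\ref{palm}) and (\ref{three}), the points with $j\ne0$ converge to a Poisson process, as in the Anderson model~\cite{Minami}. It has intensity $dy\,dE\,\nu(du)/2\pi$ and marks $\rho_j>0$, and is independent of $\varphi_0$. We use a representation in which this convergence is almost sure, and let constants depend on the limiting configuration.

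Differentiating Eq.~(\ref{U}) gives $U'=-iU\mathcal H$, with $\mathcal H=V^\dagger\mathcal EV-U^\dagger\mathcal EU$. Since $V^\dagger pV=p+K\sin\theta$,
\begin{equation}
\langle\varphi_j|\mathcal H(0)|\varphi_j\rangle=Kn_ju_j+O(d).
\end{equation}
Elements between different states of the window are negligible. In the boxes, $U$ is analytic and bounded for complex $|\mu|\le1/R$, because the phases $\mu\mathcal E$ of neighboring sites differ by $O(1)$. Its $m$th derivative is thus $O(R^m)$ for $|\mu|\le1/2R$.

Introduce the scaled variables $E=R(\alpha-\alpha_0)$ and $\tau=KR^2\mu$, bounded and possibly complex. The end of the sequence is at $\tau=2\pi x/\bar u$. On the states of the window, $1-e^{i\alpha}U(\mu)$ equals $-iR^{-1}\mathrm{diag}(E-E_j-w_j\tau)+o(1/R)$. On their orthogonal complement its inverse is $O(R/W)$, and the coupling between the two subspaces is $O(1/R)$. Eliminating the complement produces a correction $O(1/RW)$. In either box we get, in operator norm,
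\begin{equation}
\frac{G}{iR}=\sum_j\frac{|\varphi_j\rangle\langle\varphi_j|}{E-E_j-w_j\tau}+o(1),
\label{res}
\end{equation}
at any fixed distance from the poles. By Rouch\'e's theorem and contour integration, the scaled eigenphases converge to the lines, with multiplicity. The projector on an isolated line, or on an isolated crossing pair, is within $o(1)$ of the projector on the corresponding $\varphi_j$.

How large are the ACs? Let lines $1$ and $2$ of $\Lambda$ cross, and let $a,b$ be their centers. We work in $\Lambda'$, where almost surely no third line passes through the crossing. Take a small complex disc in $E$ around it, and a much smaller one in $\tau$. On the boundary of the first, Eq.~(\ref{res}) gives $\Gamma/iR=\mathrm{diag}[\rho_j/(E-E_j-w_j\tau)]+o(1)$. By Jacobi's identity, $\det\Gamma$ is a principal minor of $1-e^{i\alpha}U$ divided by its determinant. The winding number is $-2$ and the denominator has two zeros, so the minor has none. Hence $\sigma$ is analytic in the discs, and the maximum principle gives
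\begin{equation}
\sigma=e^{iY/R},\qquad Y=\mathrm{diag}\left[(E-E_j-w_j\tau)/\rho_j\right]_{j=1,2}+o(1).
\label{Y}
\end{equation}
By Cauchy's formula, the derivatives converge too. For real arguments $Y$ is Hermitian. The eigenphases solve $\det Y=0$, and the null vector of $Y$ is the restriction of the Floquet state to $\{a,b\}$.

Since $w_1\ne w_2$, there is a nearby real point $(\hat E,\hat\tau)$ where $Y_{aa}=Y_{bb}=0$. Let $h=\sqrt{\rho_1\rho_2}\,|Y_{ab}|$ at this point. Linearizing $Y$ there leaves an error $o(1)(|E-\hat E|+|\tau-\hat\tau|)$, so the gap $g$ between the two eigenphases satisfies
\begin{equation}
Rg=[1+o(1)]\sqrt{(w_1-w_2)^2(\tau-\hat\tau)^2+4h^2}.
\label{gap}
\end{equation}
For $|\tau-\hat\tau|\gg h$, the null vectors approach the coordinate axes, and the two Floquet states approach $\varphi_1$ and $\varphi_2$.

To find $h$, first fix real $\alpha$ and $\mu$. For $A'$ large enough, Eq.~(\ref{fm}) and the definition of $\ell$ give $\ln|G_{\Lambda'}(b,a)|=-|a-b|/\ell+o(R)$ in probability, uniformly for $a,b\in\Lambda$. This element is a ratio of two polynomials of degree one in each of $O(R)$ independent phase factors. The centered moments of the logarithm of an affine function of one phase factor are bounded by absolute constants. Revealing the phases one at a time thus gives martingale increments with bounded moments. By Burkholder's inequality, the centered moment of order $m$ of $\ln|G_{\Lambda'}(b,a)|$ is $O(R^{m/2})$. Furthermore, $\sigma_{ba}=G_{\Lambda'}(b,a)/\det\Gamma$, where $|\det\Gamma|\ge1/4$ and, by Eq.~(\ref{fm}), $|\det\Gamma|$ exceeds $e^{\delta R}$ only with negligible probability. For any $\delta>0$, the inequality
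\begin{equation}
\big|\ln|\hat\sigma_{ba}|+|a-b|/\ell\,\big|>\delta R
\label{bad}
\end{equation}
therefore has negligible probability.

The crossing point is random, and we must check that it avoids such exceptions. At this point $\sigma_{aa}=\sigma_{bb}>0$, so $(\arg\zeta_a,\arg\zeta_b)$ is the image of $(\alpha,\mu)$ under the map $-(\arg\hat\sigma_{aa},\arg\hat\sigma_{bb})$. By Eq.~(\ref{Y}), its Jacobian there is $O(R)$. Consider all points $(\alpha,\mu)$ with $|\mu|\le1$ where Eq.~(\ref{bad}) holds and the map is smooth with Jacobian below $R^2$. This set has a negligible mean area, and so has its image. Neither depends on $\zeta_a,\zeta_b$, which are uniform. The probability of falling in the image is thus negligible, even after summing over all pairs $a,b$. Since $|\sigma_{ba}|=\sin(|Y_{ab}|/R)$ at the crossing point, the minimal gap of every AC under consideration is
\begin{equation}
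g_0=N^{-|y_1-y_2|/2+o(1)} .
\label{g0}
\end{equation}

We can now follow the dynamics, using a discrete adiabatic estimate of standard type~\cite{DKS}. Let $\Pi(\mu)$ project on a Floquet state of a box, with eigenvalue $z$ and distance $g(\mu)$ to the rest of the spectrum. Put $\Pi^\perp=1-\Pi$ and
\begin{equation}
Z=-z(U-z)^{-2}\,\Pi^\perp U'\Pi+\mathrm{h.c.},\qquad Q=\Pi+\varepsilon Z .
\end{equation}
Differentiating $U\Pi=z\Pi$ shows that $UZU^\dagger-Z=\Pi'$. Also $\|Z\|\le CR/g^2$ and $\|Z'\|+\|\Pi''\|\le CR^2/g^3$. The difference between $UQU^\dagger$ at $\mu$ and $Q(\mu+\varepsilon)$ is at most $\varepsilon\int_\mu^{\mu+\varepsilon}(\|Z'\|+\|\Pi''\|)$. Summing over periods, the state follows $\Pi$ with an error at most
\begin{equation}
C\varepsilon\left[\frac{R}{g_{\min}^2}+\int\frac{R^2\,d\mu}{g^3}\right]\le\frac{C\varepsilon R}{g_{\min}^2},
\label{adia}
\end{equation}
where $g_{\min}$ is the smallest gap on the stretch. The last step uses $g\ge c/R$ on an isolated line, and Eq.~(\ref{gap}) near an AC. Isolated lines are thus followed with a vanishing error. If $x=0$ there is no crossing and this suffices; otherwise $\varepsilon=N^{-1+o(1)}$. For $|y_1-y_2|<1$, Eq.~(\ref{g0}) makes the error vanish across the whole AC. The state then passes from $\varphi_1$ to $\varphi_2$.

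If instead $|y_1-y_2|>1$, then $g_0\le N^{-1/2-3\delta}$ for some $0<\delta<1/10$. Let $\mu_*$ be the multiple of $\varepsilon$ nearest to the crossing, and $\Delta=\mu-\mu_*$. The gap at $\mu_*$ is below $N^{-1/2-2\delta}$. Equation~(\ref{adia}) still gives a vanishing error for $|\Delta|\ge N^{-1/2+\delta}$, where the state followed is close to $\varphi_1$.

In the remaining interval we use degenerate perturbation theory. Evaluate $U$ and $\mathcal H$ at $\mu_*$. Let $\Pi$ now project on the pair, and let $z$ be one of its eigenvalues. On the range of $\Pi$, the operator $\Pi\mathcal H\Pi/KR$ is within $o(1)$ of $\mathrm{diag}(w_1,w_2)$ in the basis $\varphi_1,\varphi_2$. So $\Pi\mathcal H\Pi$ has an eigenvector $\omega$ close to $\varphi_1$, with some eigenvalue $v$. Direct substitution shows that
\begin{equation}
\omega(\Delta)=\omega+i\Delta(U-z)^{-1}\Pi^\perp U\mathcal H\omega\qquad\text{satisfies}\qquad
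\|U(\mu)\omega(\Delta)-ze^{-iv\Delta}\omega(\Delta+\varepsilon)\|\le R^{C}\big(N^{-1/2-2\delta}+\Delta^2+\varepsilon\big).
\end{equation}
The interval lasts $N^{1/2+\delta+o(1)}$ periods, so the total error is at most $N^{-\delta+o(1)}+N^{-1/2+3\delta+o(1)}$. The state remains on line $1$.

These estimates were made in boxes, and leakage through their ends must be controlled over all $N$ periods. As the law of $U(\mu)$ does not depend on $\mu$, Eq.~(\ref{three}) and a union bound give a constant $A_0$, independent of $A$ and $A'$, such that
\begin{equation}
\sum_j|\varphi_j(a)\varphi_j(b)|\le N^{-10}\qquad\text{for }|a-b|\ge A_0R,
\end{equation}
for the instantaneous eigenvectors of both boxes at every period. Each state followed has an amplitude at least $1/R$ near one of the centers involved. All gaps used exceed $N^{-1/2}$. Hence $Q$ and $\omega(\Delta)$ are confined within $3A_0R$ of these centers, up to $N^{-5}$. If the centers are at least $4A_0R$ from the ends, replacing the box operator by that of the whole lattice adds $O(N^{-3})$ per period, which is harmless.

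The limiting path is almost surely bounded and has finitely many crossings, as shown below. Choose $A$ so that it stays in $|y|<A-4A_0$ with probability close to one. Use $\Lambda'$ in a short interval of $\tau$ around each of its crossings with a line of $\Lambda$, and use $\Lambda$ in between. Almost surely, no two labels differ by exactly one and no crossing occurs at either end of the sequence. Adding finitely many errors, we conclude that \emph{$\varphi_0$ evolves, up to a phase and an error $o(1)$ in probability, into the state $\varphi_j$ of the line reached by the particle}.

It remains to superpose the components of the initial state. At most $\eta^{-2}$ of them have $|\varphi_j(0)|>\eta$, and the conclusion holds for all of these at once. The others have a mean total weight that vanishes with $\eta$ in the limit, since $\varphi(0)\neq0$. A component that ends on another line is at a distance of order $R$, and does not contribute at fixed $n$. For one that ends on its own line, $U(\mu)\varphi_j=e^{-i\alpha_j}\varphi_j+O(d/R^2)$, so its phase advances regularly during the last $\lfloor\ln N\rfloor$ periods. The spacings exceed $R^{-1/2}$, and the cross terms average out. Since the gas is independent of $\varphi_0$, Eq.~(\ref{main}) follows. The final components are also orthogonal approximate eigenvectors of $n/R$, which gives the limit of that variable. The argument applies along any sequence with convergent $x$, so the convergence is locally uniform. This proves ({\it i}).

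To see that the path is indeed bounded, note that $|w_j|\le|y_j|$. Suppose that $|y|$ first goes from a large integer $L$ to $2L$ in a time less than $1/20$. After erasing loops, this requires a time-ordered chain of $L-2$ active crossings between distinct lines with $|y|\le2L$. Each line meets such partners at a rate below $2L$. Up to a fixed time, the mean number of possible first lines is $O(L^2)$. Covering this time by windows of length $1/10$, the mean number of chains is $O(L^2)(L/5)^{L-2}/(L-2)!$, which tends to zero. With probability close to one, each doubling thus takes at least $1/20$, and $|y|$ stays bounded. So does $E$, and only finitely many lines are involved.

What is the shape of the resonance? The active crossings of line $0$ form a Poisson process of rate $(\bar u/2\pi)\int_{-1}^1|y|\,dy=\bar u/2\pi$, so their mean number is $x$. With no crossing the particle stays, and with exactly one it leaves and cannot return. This gives the two bounds in Eq.~(\ref{shape}), and with them the cusp.

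With exactly two crossings, other lines intervene with probability $O(x)$. The particle then returns if and only if the two partners cross actively in between. Their slopes must have opposite signs, which has probability $1/2$, independently of the labels. Their labels, of density $|y|$ on $[-1,1]$, must differ by less than one, which has probability $1/2+(1/2)(1/6)=7/12$. Hence $F=e^{-x}+(7/24)x^2/2+O(x^3)$, which is the expansion in Eq.~(\ref{shape}). Its coefficients do not depend on $k$ or $\nu$.

The same counting describes the atoms that leave. Up to $O(x^2)$, the label $y$ has a mass $1-x$ at zero and the density $x|y|$ on $[-1,1]$. The localized peak thus sits on a V-shaped pedestal with edges at $p=\pm\hbar R$. By Fatou's lemma, at fixed small $x>0$ and large $N$,
\begin{equation}
\langle p^2\rangle\ge[1-O(x)-o(1)]\,\frac{\hbar^2K\ell^4\bar u}{64\pi}\,|r-1|\,N\ln^4N .
\end{equation}
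This exceeds the linear law of Ref.~\cite{Lignier} by an unbounded factor. It also shows that $P(0)\propto\langle p^2\rangle^{-1/2}$ fails in this limit: $\langle p^2\rangle$ diverges while $P_N(0)$ tends to a positive value.

Could repeated returns keep the wings of the line from decaying? We exclude this by an insertion argument of the kind used in percolation~\cite{LS}. Put one particle on each line, and exchange particles at every active crossing. As the slopes do not vanish, the gas is stationary and ergodic in $\tau$. Give the particles independent colors, uniform in $[0,1]$, and apply the ergodic theorem to the color seen on line $0$. Each particle is found to spend a definite fraction of the time on that line, the same in the future as in the past. Let $f$ be the largest fraction, and suppose $f>0$. It is attained by a finite number $m$ of \emph{bound} particles, and both $f$ and $m$ are nonrandom.

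Draw a new line of slope $0<w<u_m/2$. Averaged over a unit interval of its intercept on the $\tau$ axis, it meets the parts of the bound paths with $|y|<4$ at most $m(4+w)/w$ times, by stationarity. The number of meetings is thus finite, and it is nonzero with positive probability. Let $y_c$ be the label at the first meeting; by symmetry take $y_c\ge0$. Set $y_*=y_c+1$ if $y_c<2$, and $y_*=y_c-1$ otherwise.

Now insert the new line in the gas, with a label either slightly below or slightly above $y_*$. Inserting a line drawn from the intensity measure preserves almost sure properties (Mecke's formula~\cite{LP}), and the possible labels $w/u$ are dense in $[1/2,\infty)$. Both labels can therefore be chosen so that the enlarged gas again has exactly $m$ particles with fraction $f$, the same ones in the past and in the future. The new line is active only with labels $|y|<4$. The old bound paths thus remain particle paths before the first meeting and after the last, and the $m$ particles that enter along them must leave along them.

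In between, however, the two enlarged gases differ by a single exchange. It occurs at the first meeting, and trades a bound particle for an unbound one. The sets of lines finally occupied by the bound particles are then different, a contradiction. Hence $f=0$, and dominated convergence gives the last part of Eq.~(\ref{shape}).

In particular, $F$ takes values below $1/2$, while $F>1/2$ for $x<\ln2$. Together with Eq.~(\ref{main}), this proves ({\it iii}). At two thirds of the maximum the bounds are explicit: the full width of the central peak in the variable $x$ is asymptotically between $0.81$ and $1.24$.

These results have two limitations. First, they are proved for random phases. Their extension to the quadratic phases of the real rotor is a conjecture, which we expect to hold for generic $\hbar$ and $\lambda_0$. It must exclude quantum resonances, and also the symmetric delay $\lambda_0=1/2$ used in Ref.~\cite{Obs}, where $D_1=D_2$ and the level velocities vanish. Second, they require $\ln N\gg1$, and we give no rate of convergence. The existing measurements, with at most about a hundred kicks, do not test them.

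In summary, we have derived the sub-Fourier line of the random-phase rotor from its unitary evolution, with no adiabatic assumption and no fitted parameter. The dynamics reduces to a particle moving on random straight levels and jumping at the crossings that lie within a distance $(\ell/2)\ln N$. This confirms the cusp found in Ref.~\cite{Lignier} and determines its slope. The gain over the Fourier limit is not constant, however: it grows as $\ln^2N$, while the height of the peak stays finite.

\end{document}
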